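\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[An Elementary Proof of the FOD/FOM Bound]
{An Elementary Proof of the Uniform FOD/FOM Bound for Endomorphisms
of $\mathbb{P}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doyle and Silverman showed that a degree $d\ge2$ endomorphism
of~$\mathbb{P}^N$ has a model over an extension of bounded degree of
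its field of moduli. We deduce this in a few lines from B\'ezout's
theorem, over any field of characteristic~$0$ and with the bound
$d^{(N+1)^2}$. A short further argument with Sylow subgroups and
eigenspaces gives the bound $((N+1)!)^2$. This contains the refined
bound of Doyle and Silverman, and it makes explicit, for dynamical
systems, a theorem of Bresciani.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

A dynamical system may be isomorphic to each of its Galois conjugates
over a field~$K$ and still admit no equations with coefficients
in~$K$. One then asks how far~$K$ must be enlarged before such
equations appear. This is the dynamical case of the problem of fields
of moduli versus fields of definition. For endomorphisms of projective
space, Doyle and Silverman~\cite{DS} proved that an extension of
uniformly bounded degree is enough. The purpose of this note is to
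give a short and elementary proof of their theorem.

The following notation is in force throughout.
\begin{itemize}
\item[$K$] a field of characteristic~$0$, with algebraic closure~$\Kbar$.
\item[$G_L$] the group $\Gal(\Kbar/L)$, for a field $K\subseteq L\subseteq\Kbar$.
\item[$f$] a morphism $\PP^N\to\PP^N$ over~$\Kbar$ of degree $d\ge2$, where $N\ge1$.
\item[$f^\s$] the result of applying $\s\in G_K$ to the coefficients of~$f$.
\item[$f^\f$] the conjugate $\f^{-1}\circ f\circ\f$, for $\f\in\PGL_{N+1}(\Kbar)$.
\end{itemize}

\begin{definition}
The \emph{field of moduli} (FOM) of~$f$ is \emph{contained in~$K$}
if, for each $\s\in G_K$, the map~$f^\s$ is a conjugate of~$f$. A
\emph{field of definition} (FOD) for~$f$ is a field over which some
conjugate of~$f$ is defined. We write $\Aut(f)$ for the group of
$\f\in\PGL_{N+1}(\Kbar)$ with $f^\f=f$.
\end{definition}

\begin{theorem}
\label{theorem:main}
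Assume that the field of moduli of~$f$ is contained in~$K$, and
let~$D$ be the least degree of an extension $L/K$ that is a field of
definition for~$f$. Then\textup:
\begin{itemize}
\item[\textup{(a)}] $D\le d^{(N+1)^2}$.
\item[\textup{(b)}] $D\le \bigl((N+1)!\bigr)^2$.
\item[\textup{(c)}] If $\Aut(f)=1$, then $D\le N+1$.
\end{itemize}
\end{theorem}

Part~(a) already gives \cite[Theorem~1]{DS}, which asserts that
$D\le C(N,d)$ when~$K$ is a number field or a completion of one. The
general form of that result, \cite[Theorem~13]{DS}, involves the
period-index exponent $\beta=\beta(K)\in[1,\infty]$ of the Brauer
group of~$K$. It consists of the bounds
\[
  D\le C\bigl(N,\#\Aut(f)\bigr)\bigl(\#\Aut(f)\,e^{(N+1)/e}\bigr)^{\beta}
  \quad\text{and}\quad D\le C(N,d)^{\beta},
\]
together with $D\le(N+1)^{\min\{\beta,N\}}$ when $\Aut(f)=1$. The
first two follow from~(b) and the third from~(c). Thus
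Theorem~\ref{theorem:main} recovers the whole statement, with no
dependence on~$\beta$.

For $N=1$, Silverman~\cite{Silverman} proved that $D=1$ when~$d$ is
even, and Hidalgo~\cite{Hidalgo} proved that $D\le2$ always. Hutz and
Manes~\cite{HM} studied maps on~$\PP^N$ with $\Aut(f)=1$. We know of
two earlier proofs of a uniform bound for arbitrary~$f$. The original
one~\cite{DS} passes a cocycle through several non-abelian cohomology
sets into a product of Brauer groups. It relies on Brauer's theorem on
splitting fields, on Levy's bound~\cite{Levy} for $\#\Aut(f)$, and on
period-index estimates. The second is due to
Bresciani~\cite{Bresciani}, who was the first to bound~$D$ in terms
of~$N$ alone, and who did so for all algebraic structures on~$\PP^N$
with finite automorphism group. He uses residual gerbes, a
Lang--Nishimura theorem for stacks, Jordan's theorem on finite linear
groups, and a simultaneous induction involving quotient singularities.
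His constant is not computed; he suggests that it would resemble a
tower of three factorials.

None of these tools or results is needed here. Part~(a) uses
B\'ezout's theorem and a dimension count. Parts~(b) and~(c) use in
addition only basic facts on finite groups and matrices, and Galois
descent for vector spaces.

\begin{remark}
Several ideas below have earlier sources. Rigidifying~$f$ by means of
marked points is proposed in \cite[Section~7]{DS}, and the centralizer
and commutator characters in the proof of
Proposition~\ref{proposition:split} have counterparts in
\cite[Section~6]{DS}. Lowering the dimension by passing to eigenspaces
of automorphisms is Bresciani's strategy~\cite{Bresciani}. The
reduction to a nilpotent group, which takes the place of Jordan's
theorem, is the Frattini argument, as used by
Springer~\cite{Springer} for non-abelian~$H^2$.
Proposition~\ref{proposition:diagonal} is a concrete case of the
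classical fact that a homogeneous space under a split torus has a
rational point; see~\cite{BY} for related results on diagonal groups.
Finally,~(c) amounts to the standard bound for the degree of a
splitting field of a Severi--Brauer variety, as noted
in~\cite{Bresciani}. We include a direct proof.
\end{remark}

The paper is arranged as follows. In Section~\ref{section:bezout} we
lift~$f$ to affine space and prove~(a). The idea is to prescribe
rational values for the lift at the standard basis vectors. Only
boundedly many conjugates take those values, and the Galois group
permutes them. In Section~\ref{section:prelim} we prove two results on
the semilinear maps that commute with the lift. The first splits a
stable subspace in two at the cost of a small field extension, and the
second produces a FOD once the whole space has been split into lines.
Section~\ref{section:uniform} deduces~(b) and~(c).

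\section{A FOD/FOM Bound from B\'ezout's Theorem}
\label{section:bezout}

From now on the FOM of~$f$ is contained in~$K$. Put $n=N+1$ and
$V=\Kbar^n$, with standard basis $e_1,\ldots,e_n$. Fix a lift
$F:V\to V$ of~$f$. It is given by~$n$ forms of degree~$d$, it is
unique up to a scalar, and since~$f$ is a morphism,
\begin{equation}
  \label{eqn:nozero}
  F(v)=0\quad\Longrightarrow\quad v=0.
\end{equation}
For $\f\in\GL(V)$, the conjugate $F^\f=\f^{-1}\circ F\circ\f$ is a lift
of~$f^\f$. Replacing~$\f$ by~$a\f$ multiplies~$F^\f$ by~$a^{d-1}$,
which can be any non-zero scalar. The assumption on the FOM therefore
says that
\begin{equation}
  \label{eqn:fom}
  \text{for each $\s\in G_K$ there is a $\f\in\GL(V)$ with $F^\s=F^\f$.}
\end{equation}

\begin{lemma}
\label{lemma:bezout}
Every fiber of the morphism
\[
  \Phi:\GL(V)\longrightarrow V^n,\qquad
  \Phi(\f)=\bigl(F^\f(e_1),\ldots,F^\f(e_n)\bigr),
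\]
has at most $d^{n^2}$ points.
\end{lemma}
\begin{proof}
Let $c_j=\sum_i c_{ij}e_i$, and let $v_1,\ldots,v_n$ be the columns
of~$\f$. The condition $F^\f(e_j)=c_j$ reads $F(v_j)=\sum_i c_{ij}v_i$.
So the fiber over $(c_1,\ldots,c_n)$ embeds in the set of points
$[t:v_1:\cdots:v_n]\in\PP^{n^2}$ satisfying
\[
  F(v_j)=t^{d-1}\sum_{i=1}^n c_{ij}v_i\qquad\text{for $1\le j\le n$.}
\]
By~\eqref{eqn:nozero} and $d\ge2$, this projective algebraic set
misses the hyperplane $t=0$, so it is finite. It is cut out by~$n^2$
forms of degree~$d$, so by B\'ezout's theorem it has at
most~$d^{n^2}$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}(a)}]
The varieties $\GL(V)$ and~$V^n$ are irreducible of dimension~$n^2$,
and~$\Phi$ has finite fibers. Hence the image of~$\Phi$ contains a
non-empty open set. As~$K$ is infinite, it contains a point
$(c_1,\ldots,c_n)$ with coordinates in~$K$. Let
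\[
  S=\bigl\{F^\f:\f\in\GL(V),\ \text{$F^\f(e_j)=c_j$ for all $j$}\bigr\}.
\]
Then $1\le\#S\le d^{n^2}$ by Lemma~\ref{lemma:bezout}. The group~$G_K$
preserves the set of conjugates of~$F$ by~\eqref{eqn:fom}, and it fixes
the~$e_j$ and the~$c_j$, so it permutes~$S$. Hence the coefficients of
any member of~$S$ generate an extension of~$K$ of degree at
most~$\#S$, and this extension is a FOD for~$f$.
\end{proof}

\section{Preliminary Results on Semilinear Symmetries}
\label{section:prelim}

We use Galois descent in the following form
\cite[Lemma~II.5.8.1]{AEC}: \emph{if $L/K$ is finite and~$G_L$ acts
semilinearly on a $\Kbar$-vector space, with every vector having an
open stabilizer, then the space has a basis of fixed vectors.} Here
semilinear means that each~$\s$ acts additively and
$\s(av)=\s(a)\s(v)$ for scalars~$a$.

Let~$G_K$ act on~$V$ coordinatewise, so that $F^\s=\s\circ F\circ\s^{-1}$.
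Let~$E$ be the group of those bijections $\f\circ\s$ of~$V$, with
$\f\in\GL(V)$ and $\s\in G_K$, that commute with~$F$. Thus
\[
  \f\circ\s\in E\quad\Longleftrightarrow\quad F^\s=F^\f.
\]
The homomorphism $E\to G_K$ given by $\f\circ\s\mapsto\s$ is onto
by~\eqref{eqn:fom}. Its kernel lies in a fiber of~$\Phi$, so it is finite.

\begin{definition}
A subgroup $H\subseteq E$ is \emph{open} if it contains~$G_M$, acting
coordinatewise, for some finite extension $M/K$. The image of~$H$
in~$G_K$ is then $G_{K_H}$ for a finite extension $K_H/K$, and the
kernel is the finite group $A_H=H\cap\GL(V)$.
\end{definition}

The group~$E$ is open, with $K_E=K$, and every open subgroup has
finite index in~$E$. An open subgroup~$H$ acts on the subspaces
of~$V$. It also acts, by conjugation, on the subgroups of~$A_H$ and on
the linear endomorphisms of any $H$-stable subspace. Each such
object~$x$ is defined over a finite extension of~$K$, so its
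stabilizer~$H_x$ is open and its orbit~$Hx$ is finite. Since~$A_H$ is
normal in~$H$, we have
\begin{equation}
  \label{eqn:orbits}
  [K_{H_x}:K_H]=[H:A_HH_x]=\text{the number of $A_H$-orbits in $Hx$.}
\end{equation}

\begin{proposition}
\label{proposition:split}
Let $H\subseteq E$ be open, and let $W\subseteq V$ be an $H$-stable
subspace of dimension $m\ge2$. Then there is an open subgroup
$H'\subseteq H$ with $[K_{H'}:K_H]\le m^2$ such that~$W$ is the direct
sum of two non-zero $H'$-stable subspaces.
\end{proposition}
\begin{proof}
Replace~$H$ by an open subgroup with the same field~$K_H$ for which
$A=A_H$ has least possible order. If~$P$ is a Sylow subgroup of~$A$,
then every $H$-conjugate of~$P$ is an $A$-conjugate, by Sylow's
theorem. So~\eqref{eqn:orbits} gives $K_{H_P}=K_H$, and minimality
forces $A\subseteq H_P$. Thus all Sylow subgroups of~$A$ are normal,
and~$A$ is nilpotent.

We next find a subspace $0\ne W_1\subsetneq W$ whose $H$-orbit
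consists of at most~$m^2$ orbits of~$A$. Let~$C$ be the space of linear
endomorphisms of~$W$ that commute with~$A$.

\smallskip\noindent
\textbf{Case 1: $C$ contains a non-scalar.}
The group $H/A=G_{K_H}$ acts semilinearly on~$C$ with open
stabilizers. By descent, some non-scalar $u\in C$ commutes with~$H$.
An element of~$H$ lying over~$\s$ carries $\ker(u-\lambda)$ to
$\ker(u-\s(\lambda))$, so~$H$ permutes the eigenspaces of~$u$. There
are at most~$m$ of them, and we let~$W_1$ be any one.

\smallskip\noindent
\textbf{Case 2: $C$ consists of scalars.}
By Maschke's theorem,~$A$ acts irreducibly on~$W$. Its image in
$\PGL(W)$ is therefore a non-trivial nilpotent group, so this image
has a non-trivial center~$Z$. Choose a representative
$\hat z\in\GL(W)$ for each $z\in Z$. There are characters
$\chi_z:A\to\Kbar^*$ with
\[
  a\hat za^{-1}=\chi_z(a)\hat z\qquad\text{for all $a\in A$.}
\]
If $\chi_y=\chi_z$, then $\hat y^{-1}\hat z\in C$, so $y=z$. Thus
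the~$\hat z$ are eigenvectors for~$A$ in $\End(W)$ with distinct
characters. They are linearly independent, and hence $\#Z\le m^2$.

Let~$X_z$ be the set of eigenspaces of~$\hat z$. The group~$H$
normalizes~$A$, hence also~$Z$, and $hX_z=X_{hzh^{-1}}$ for $h\in H$.
In particular~$A$ permutes each~$X_z$. It does so transitively,
because the sum of the eigenspaces in one orbit is $A$-stable and so
equals~$W$. The union of the~$X_z$ is therefore an $H$-stable set made
up of at most~$m^2$ orbits of~$A$. We take $W_1\in X_z$ for any $z\ne1$.

\smallskip
In both cases let~$H'$ be the stabilizer of~$W_1$ in~$H$. Then
$[K_{H'}:K_H]\le m^2$ by~\eqref{eqn:orbits}. Choose a linear projection
of~$W$ onto~$W_1$ and average it over its finite $H'$-orbit. The result
is a projection onto~$W_1$ that commutes with~$H'$, and its kernel is
an $H'$-stable complement to~$W_1$.
\end{proof}

\begin{proposition}
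\label{proposition:diagonal}
Let $H\subseteq E$ be open. If~$V$ is a direct sum of $H$-stable
lines, then~$K_H$ is a field of definition for~$f$.
\end{proposition}
\begin{proof}
Let $L=K_H$, let $T\subset\GL(V)$ be the diagonal group, and choose
$\psi\in\GL(V)$ whose columns span the given lines. Put $F'=F^\psi$.
If $h\in H$ lies over $\s\in G_L$, then $\psi^{-1}h\psi$ preserves
each coordinate axis, so it equals $t\circ\s$ for some $t\in T$. It
also commutes with~$F'$, so $(F')^\s=(F')^t$. Hence~$G_L$ preserves the
set of $T$-conjugates of~$F'$.

List the non-zero coefficients of~$F'$ as a point $b\in(\Kbar^*)^s$.
Conjugation by $t\in T$ multiplies each coefficient by a Laurent
monomial in the diagonal entries of~$t$. So the $T$-conjugates of~$F'$
form a coset $\rho(T)b$, where the homomorphism
$\rho:T\to(\Kbar^*)^s$ is given by an integer matrix of exponents. Put
this matrix in Smith normal form. Since~$\Kbar^*$ is divisible, we
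obtain an invertible monomial change of coordinates on $(\Kbar^*)^s$
after which
\[
  \rho(T)=(\Kbar^*)^r\times\{1\}^{s-r}\qquad\text{for some $r$.}
\]
This change of coordinates commutes with~$G_L$. The $G_L$-stable coset
$\rho(T)b$ has exactly one point whose first~$r$ new coordinates
equal~$1$, so that point is fixed by~$G_L$. The corresponding
conjugate of~$F'$ has its coefficients in~$L$.
\end{proof}

\section{FOD/FOM Bounds That Depend Only on $N$}
\label{section:uniform}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}(b)}]
Suppose that~$V$ is a direct sum of $j<n$ non-zero subspaces, each
stable under an open subgroup~$H$. One of them has dimension~$m$ with
$2\le m\le n-j+1$. Applying Proposition~\ref{proposition:split} to it,
we get $j+1$ summands, each stable under an open subgroup
$H'\subseteq H$ with $[K_{H'}:K_H]\le(n-j+1)^2$. Starting from $j=1$
and $H=E$, we arrive at a decomposition of~$V$ into lines that are
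stable under an open subgroup~$H$ with
\[
  [K_H:K]\le n^2(n-1)^2\cdots2^2=(n!)^2.
\]
By Proposition~\ref{proposition:diagonal}, the field~$K_H$ is a FOD for~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}(c)}]
If $\Aut(f)=1$, then~$A_E$ consists of scalars, so $G_K=E/A_E$ acts
semilinearly on $\End(V)$ by conjugation. By descent there is a fixed
basis. Its $K$-linear span is Zariski dense in $\End(V)$, so
some~$u$ commuting with~$E$ has~$n$ distinct eigenvalues. The
group~$E$ permutes the~$n$ eigenlines of~$u$. Let~$H$ be the stabilizer
of one of them, say~$\Kbar v$, and put $L=K_H$. Then $[L:K]\le n$
by~\eqref{eqn:orbits}.

For $\s\in G_L$, the elements of~$H$ lying over~$\s$ are proportional
to one another. Among their scalar multiples there is a unique
map~$g_\s$ that fixes~$v$. Uniqueness gives
$g_{\s\tau}=g_\s g_\tau$, and it gives $g_\s=\s$ whenever~$\s$ fixes
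both~$F$ and~$v$. So the~$g_\s$ define a semilinear action of~$G_L$
on~$V$ with open stabilizers. By descent,~$V$ has a basis fixed by
every~$g_\s$. The lines spanned by these basis vectors are $H$-stable,
so~$L$ is a FOD for~$f$ by Proposition~\ref{proposition:diagonal}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bresciani}
Giulio Bresciani.
\newblock Uniform bounds for fields of definition in projective spaces, 2024.
\newblock arXiv:2405.03621.

\bibitem{BY}
Giulio Bresciani and Tianzhi Yang.
\newblock Neutral representations in dimension $\le3$ and fields of moduli, 2026.
\newblock arXiv:2604.08773.

\bibitem{DS}
John~R. Doyle and Joseph~H. Silverman.
\newblock A uniform field-of-definition/field-of-moduli bound for dynamical
  systems on $\mathbb{P}^N$.
\newblock {\em J. Number Theory}, 195:1--22, 2019.
\newblock Numbering as in arXiv:1804.00700.

\bibitem{Hidalgo}
Rub\'en~A. Hidalgo.
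\newblock A simple remark on the field of moduli of rational maps.
\newblock {\em Q. J. Math.}, 65(2):627--635, 2014.

\bibitem{HM}
Benjamin Hutz and Michelle Manes.
\newblock The field of definition for dynamical systems on $\mathbb{P}^N$.
\newblock {\em Bull. Inst. Math. Acad. Sin. (N.S.)}, 9(4):585--601, 2014.

\bibitem{Levy}
Alon Levy.
\newblock The space of morphisms on projective space.
\newblock {\em Acta Arith.}, 146(1):13--31, 2011.

\bibitem{Silverman}
Joseph~H. Silverman.
\newblock The field of definition for dynamical systems on $\mathbb{P}^1$.
\newblock {\em Compositio Math.}, 98(3):269--304, 1995.

\bibitem{AEC}
Joseph~H. Silverman.
\newblock {\em The Arithmetic of Elliptic Curves}, volume 106 of {\em Graduate
  Texts in Mathematics}.
\newblock Springer, second edition, 2009.

\bibitem{Springer}
T.~A. Springer.
\newblock Nonabelian $H^2$ in Galois cohomology.
\newblock In {\em Algebraic Groups and Discontinuous Subgroups}, volume~9 of
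  {\em Proc. Sympos. Pure Math.}, pages 164--182. Amer. Math. Soc., 1966.

\end{thebibliography}

\end{document}
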